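# A short proof of the semiclassical limit for mixed states with rough and Coulomb potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figalli, Ligabò and Paul proved that the Husimi functions of non-concentrating mixed states follow the classical flow as $\varepsilon\to0$, for a repulsive Coulomb potential plus a bounded, locally Lipschitz potential with $BV_{\rm loc}$ gradient. We give a short, self-contained proof. We measure the error in the Wigner equation in $L^2$, where one dominated convergence argument handles both parts of the potential. The classical uniqueness theorem, which the original proof quotes, is proved here as well. The energy hypothesis on the initial data and the growth condition on the force turn out to be unnecessary.

## 1. Statement and background

### Setting

Let $U=U_b+U_s$ on $\mathbb R^n$. Here $U_b$ is real, bounded and locally Lipschitz with $\nabla U_b\in BV_{\rm loc}$, and

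$$
U_s(x)=\sum_{1\le i<j\le M}\frac{Z_iZ_j}{|x_i-x_j|},\qquad x=(x_1,\dots,x_M,\bar x)\in(\mathbb R^3)^M\times\mathbb R^{n-3M},\quad Z_i>0 .
$$

The sum may be empty. Adding a constant to $U$ changes neither the quantum nor the classical dynamics, so we assume $U\ge0$.

By Hardy's inequality and the Kato–Rellich theorem, multiplication by $U$ is bounded from $H^2(\mathbb R^n)$ to $L^2(\mathbb R^n)$, and $H_\varepsilon=-\frac{\varepsilon^2}2\Delta+U$ is self-adjoint on $H^2(\mathbb R^n)$ [K]. For $0<\varepsilon<1$, let $\rho_0^\varepsilon$ be a nonnegative operator of trace one on $L^2(\mathbb R^n)$. The solution of the von Neumann equation is

$$
\rho_t^\varepsilon=e^{-itH_\varepsilon/\varepsilon}\rho_0^\varepsilon\, e^{itH_\varepsilon/\varepsilon}.
$$

Write $z=(x,p)\in\mathbb R^{2n}$ and identify operators with their kernels. The Wigner transform of a Hilbert–Schmidt operator $A$ is

$$
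W_\varepsilon A(x,p)=(2\pi)^{-n}\int A\Big(x+\frac{\varepsilon y}2,x-\frac{\varepsilon y}2\Big)e^{-ip\cdot y}\,dy .
$$

The Wigner and Husimi functions of the solution are

$$
w_t^\varepsilon=W_\varepsilon\rho_t^\varepsilon,\qquad h_t^\varepsilon=w_t^\varepsilon*G_\varepsilon,\qquad\text{where } G_\varepsilon(z)=(\pi\varepsilon)^{-n}e^{-|z|^2/\varepsilon}.
$$

On the classical side, put

$$
b(x,p)=(p,-\nabla U(x)),\qquad L=b\cdot\nabla=p\cdot\nabla_x-\nabla U\cdot\nabla_p .
$$

A *regular Lagrangian flow* is a measurable family of maps $\Phi_t:\mathbb R^{2n}\to\mathbb R^{2n}$, $t\ge0$, with two properties:

- For a.e. $z$, the curve $t\mapsto\Phi_t(z)$ is an absolutely continuous solution of $\dot\gamma=b(\gamma)$ starting at $z$.
- For each $T$ there is a constant $C_T$ such that $(\Phi_t)_\#dz\le C_T\,dz$ for $0\le t\le T$.

This flow exists and is unique up to null sets. In [FLP] that fact is background to the statement. Our proof uses only the two defining properties, and the Appendix constructs the flow for completeness.

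Let $d_{\mathscr P}$ be any bounded distance inducing the weak topology (duality with $C_b$) on probability measures on $\mathbb R^{2n}$.

**Theorem.** *Assume that*

- **(H1)** $\rho_0^\varepsilon\le\kappa\,(2\pi\varepsilon)^n\,\mathrm{Id}$, *with $\kappa$ independent of $\varepsilon$;*
- **(H2)** $h_0^\varepsilon\,dz$ *converges weakly, as $\varepsilon\to0$, to a probability measure $\bar\omega\,dz$.*

*Then $(\Phi_t)_\#(\bar\omega\,dz)$ has a density $\omega_t$, and the following hold.*

**(i)** *For every $T>0$,*

$$
\lim_{\varepsilon\to0}\ \sup_{0\le t\le T}d_{\mathscr P}\big(h_t^\varepsilon\,dz,\ \omega_t\,dz\big)=0 .
$$

**(ii)** *For every $\varphi\in C_c^\infty(\mathbb R^{2n})$, the map $t\mapsto\int\varphi\,\omega_t\,dz$ is continuously differentiable, with derivative $\int(b\cdot\nabla\varphi)\,\omega_t\,dz$.*

### Previous results

Lions and Paul [LP] and Gérard [G] derived the Liouville equation for limits of Wigner functions. Their method gives the equation for $C^1$ potentials and identifies the limit for $C^2$ potentials. Ambrosio, Friesecke and Giannoulis [AFG] allowed Coulomb singularities.

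Ambrosio, Figalli, Friesecke, Giannoulis and Paul [AFFGP] treated Coulomb singularities together with $BV$ forces, for random families of pure states. They built on the transport theory of DiPerna–Lions [DL], Bouchut [B] and Ambrosio [A]. Athanassoulis and Paul [AP] obtained $L^2$ asymptotics, including for some concentrating data, for a smaller class of potentials (roughly $C^{1,\theta}$).

The theorem above is due to Figalli, Ligabò and Paul [FLP, Theorem 2.1], under two further hypotheses:

$$
\sup_\varepsilon\sum_j\mu_j^\varepsilon\,\|H_\varepsilon\psi_j^\varepsilon\|_2^2<\infty,
\qquad
\operatorname*{ess\,sup}_x\frac{|\nabla U_b(x)|}{1+|x|}<\infty. \tag{1}
$$

Here $\mu_j^\varepsilon$ and $\psi_j^\varepsilon$ are the eigenvalues and normalized eigenvectors of $\rho_0^\varepsilon$. Their proof adapts the estimates of [AFG, AFFGP], and I know of no simpler one in the literature.

### What is new

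The contribution is a simpler proof, which also removes both hypotheses in (1).

The earlier proofs estimate the error in the Wigner equation using a supremum over $x$. The difference quotients of $U$ are not bounded in that norm, and they need not converge uniformly even away from collisions. Much of the work goes into compensating for this.

However, (H1) bounds the Wigner function in $L^2$. So it suffices that the difference quotients converge in $L^2$ on compact sets away from collisions, which is elementary. The table shows what happens to each part of the original proof.

| Step in [FLP] | Here |
|---|---|
| Energy estimates and decay near collisions (§4.1, §4.4) | Not needed |
| Tightness in $x$ and $p$ (§4.2) | Automatic, since the identified limit has mass one |
| Time equicontinuity, separate error estimates for $U_s$ and $U_b$, and Lemma 4.1 with its second Gaussian scale (§4.3, §4.5) | Lemma 1 |
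| Extending the limit equation across collisions (§4.6) | Not needed |
| Uniqueness, quoted from [AFFGP, Theorem 6.1] | Proved in Lemma 2 |
| Statement (ii), through energy conservation (§4.6) | Immediate from $\nabla U\in L^1_{\rm loc}$ |

The individual tools are known. The $L^2$ bound for mixed states was used for the Vlasov–Poisson limit in [LP] and by Markowich and Mauser [MM]. Lemma 2 is a streamlined case of the renormalization method of [DL], with Bouchut's anisotropic mollifier [B] and an energy cutoff as in Hauray [H]. No result of these papers is assumed.

## 2. Notation and two bounds

Write $\langle f,g\rangle=\int_{\mathbb R^{2n}}fg$, without complex conjugation. Let $S$ be the closed null set where $x_i=x_j$ for some $i\ne j$, and put

$$
X=(\mathbb R^n\setminus S)\times\mathbb R^n .
$$

On $\mathbb R^n\setminus S$, the potential $U$ is locally Lipschitz and $\nabla U\in BV_{\rm loc}$. Also $U(x)\to+\infty$ as $x$ approaches $S$. Since $|q|^{-2}$ has uniformly bounded integrals over the unit balls of $\mathbb R^3$,

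$$
\sup_{\xi\in\mathbb R^n}\|U\|_{L^2(K+\xi)}<\infty\ \text{ for every compact }K\subset\mathbb R^n,
\qquad \nabla U\in L^1_{\rm loc}(\mathbb R^n). \tag{2}
$$

For self-adjoint Hilbert–Schmidt operators $A,B$, the Wigner transforms are real, and Plancherel's theorem gives

$$
\langle W_\varepsilon A,W_\varepsilon B\rangle=(2\pi\varepsilon)^{-n}\operatorname{tr}(AB). \tag{3}
$$

Let $P_z$ be the projector onto the unit vector $q\mapsto(\pi\varepsilon)^{-n/4}e^{-|q-x|^2/(2\varepsilon)+ip\cdot q/\varepsilon}$. A Gaussian integral gives $W_\varepsilon P_z=G_\varepsilon(\cdot-z)$. Hence, by (3),

$$
h_t^\varepsilon(z)=(2\pi\varepsilon)^{-n}\operatorname{tr}(\rho_t^\varepsilon P_z).
$$

Plancherel's theorem in $p$ also gives $(2\pi\varepsilon)^{-n}\int P_z\,dz=\mathrm{Id}$.

Unitary conjugation preserves positivity, the trace, the Hilbert–Schmidt norm and (H1). Moreover, (H1) implies $\operatorname{tr}\big((\rho_0^\varepsilon)^2\big)\le\kappa(2\pi\varepsilon)^n$. Therefore, for all $t$ and $\varepsilon$,

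$$
0\le h_t^\varepsilon\le\kappa,\qquad \int h_t^\varepsilon\,dz=1,\qquad \|w_t^\varepsilon\|_2^2=\|w_0^\varepsilon\|_2^2\le\kappa . \tag{4}
$$

These are the only a priori bounds we use.

## 3. The Wigner equation in $L^2$

**Lemma 1.** *For each $\varphi\in C_c^\infty(X)$ there are numbers $c_\varepsilon$, with $c_\varepsilon\to0$ as $\varepsilon\to0$, such that for all $s\le t$,*

$$
\Big|\langle w_t^\varepsilon-w_s^\varepsilon,\varphi\rangle-\int_s^t\langle w_\tau^\varepsilon,L\varphi\rangle\,d\tau\Big|\le c_\varepsilon\,(t-s).
$$

*Proof.* Let $\mathcal Fu(x,y)=(2\pi)^{-n}\int u(x,p)e^{-ip\cdot y}dp$ be the Fourier transform in the second variable, and set

$$
k_t(x,y)=\rho_t^\varepsilon\Big(x+\frac{\varepsilon y}2,x-\frac{\varepsilon y}2\Big),\qquad
D_\varepsilon(x,y)=\frac{U(x+\varepsilon y/2)-U(x-\varepsilon y/2)}\varepsilon .
$$

Then $w_t^\varepsilon=\mathcal Fk_t$. Thus $\langle w_t^\varepsilon,u\rangle=\langle k_t,\mathcal Fu\rangle$ for $u\in L^2$, and $\|k_t\|_2^2\le(2\pi)^n\kappa$ by (4).

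The function $a=\mathcal F\varphi$ is Schwartz, and it vanishes for $x$ outside a compact set $K\subset\mathbb R^n\setminus S$. We have $L\varphi\in L^2$ and

$$
\mathcal F(L\varphi)=i\,\nabla_x\!\cdot\!\nabla_y a-i\,(y\cdot\nabla U(x))\,a. \tag{5}
$$

*Step 1: the remainder $R_\varepsilon=(D_\varepsilon-y\cdot\nabla U(x))\,a$ tends to $0$ in $L^2$.* For $\xi\ne0$ put

$$
m(\xi)=\frac1{|\xi|}\,\big\|U(\cdot+\xi/2)-U(\cdot-\xi/2)-\xi\cdot\nabla U\big\|_{L^2(K)} .
$$

Since $U$ is Lipschitz near $K$, Rademacher's theorem and bounded convergence give $m(\xi)\to0$ as $\xi\to0$. By (2), $m$ is bounded outside any neighbourhood of $0$. So $m$ is bounded, and dominated convergence gives

$$
\|R_\varepsilon\|_2^2\le\int m(\varepsilon y)^2\,|y|^2\sup_x|a(x,y)|^2\,dy\longrightarrow0 .
$$

*Step 2: the identity*

$$
\langle w_t^\varepsilon-w_s^\varepsilon,\varphi\rangle=\int_s^t\Big(\langle w_\tau^\varepsilon,L\varphi\rangle-i\langle k_\tau,R_\varepsilon\rangle\Big)\,d\tau. \tag{6}
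$$

Fix $\varepsilon$. Both sides of (6) are linear in the initial operator. They are continuous in its Hilbert–Schmidt norm, because $\varphi$, $L\varphi$ and $R_\varepsilon$ belong to $L^2$. By the spectral theorem and the density of $H^2$ in $L^2$, it suffices to check (6) for an initial kernel $\psi(q)\overline{\psi(q')}$ with $\psi\in H^2$.

In that case $\psi_t=e^{-itH_\varepsilon/\varepsilon}\psi$ belongs to $C(\mathbb R;H^2)\cap C^1(\mathbb R;L^2)$. In the variables $q=x+\varepsilon y/2$ and $q'=x-\varepsilon y/2$, we have $\frac\varepsilon2(\Delta_q-\Delta_{q'})=\nabla_x\cdot\nabla_y$. The Schrödinger equation therefore gives

$$
\partial_tk_t=i\,\nabla_x\!\cdot\!\nabla_yk_t-iD_\varepsilon k_t\qquad\text{in }L^2(\mathbb R^{2n}).
$$

Pairing with $a$, integrating by parts twice and using (5) proves (6).

The lemma follows by Cauchy–Schwarz, with $c_\varepsilon=(2\pi)^{n/2}\sqrt\kappa\,\|R_\varepsilon\|_2$. ∎

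## 4. Uniqueness for the Liouville equation

A *bounded solution* is a weakly continuous curve $f:[0,T]\to L^2(\mathbb R^{2n};\mathbb R)$, with $\sup_t(\|f_t\|_2+\|f_t\|_\infty)<\infty$, such that

$$
\langle f_t-f_0,\varphi\rangle=\int_0^t\langle f_s,L\varphi\rangle\,ds\qquad\text{for all }\varphi\in C_c^\infty(X),\ t\in[0,T]. \tag{7}
$$

The equation is required only away from collisions, and $f$ may change sign.

**Lemma 2.** *Every bounded solution satisfies $\|f_t\|_2=\|f_0\|_2$ for all $t$. By linearity, two bounded solutions with the same initial value coincide.*

*Proof. Step 1: a cutoff.* Let $E=|p|^2/2+U(x)$, and for $N\ge1$ put

$$
\theta=\Big(1-\frac{E+|x|}N\Big)_+ .
$$

Since $U\ge0$ and $U\to\infty$ at $S$, the function $\theta$ is Lipschitz and its support $K$ is a compact subset of $X$. We have $LE=0$ a.e., and $|p|\le\sqrt{2N}$ on $K$. Hence

$$
\|L\theta\|_\infty\le\sqrt{2/N}.
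$$

Also $\theta\uparrow1$ on $X$ as $N\to\infty$. So the lemma follows, on letting $N\to\infty$, from the identity

$$
\langle f_t^2-f_0^2,\theta\rangle=\int_0^t\langle f_s^2,L\theta\rangle\,ds . \tag{8}
$$

We now fix $N$ and prove (8).

*Step 2: mollification.* Fix a smooth probability density $\eta(u,v)$ supported in the unit ball of $\mathbb R^{2n}$, and fix $\lambda\in(0,1)$. We mollify at scale $\lambda\delta$ in $x$ and at scale $\delta$ in $p$:

$$
\eta_\delta(x,p)=(\lambda\delta^2)^{-n}\,\eta\Big(\frac x{\lambda\delta},\frac p\delta\Big),\qquad g_t=f_t*\eta_\delta .
$$

For small $\delta$ and all $z\in K$, the function $\eta_\delta(z-\cdot)$ is admissible in (7). Thus $g_t(z)$ is $C^1$ in $t$, and on $K$,

$$
\partial_tg_t+Lg_t=r_t,\qquad r_t(z)=\int f_t(z')\,\big(b(z)-b(z')\big)\cdot\nabla\eta_\delta(z-z')\,dz' .
$$

Multiply by $2g_t\theta$ and integrate by parts, using $\operatorname{div}b=0$. This gives

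$$
\langle g_t^2-g_0^2,\theta\rangle=\int_0^t\langle g_s^2,L\theta\rangle\,ds+2\int_0^t\langle r_s,g_s\theta\rangle\,ds. \tag{9}
$$

*Step 3: the error term.* Substituting $z'=(x-\lambda\delta u,\ p-\delta v)$, we get $r_t=r_t^1+r_t^2$, where

$$
\begin{aligned}
r_t^1(z)&=\frac1\lambda\iint\big(f_t(z')-f_t(z)\big)\;v\cdot\nabla_u\eta(u,v)\,du\,dv,\\
r_t^2(z)&=\frac1\delta\iint f_t(z')\,\big(\nabla U(x-\lambda\delta u)-\nabla U(x)\big)\cdot\nabla_v\eta(u,v)\,du\,dv .
\end{aligned}
$$

Subtracting $f_t(z)$ in the first line is allowed because $\iint v\cdot\nabla_u\eta\,du\,dv=0$.

Translations are continuous in $L^2$. So, for fixed $\lambda$, we have $\|r_t^1\|_2\to0$ for each $t$ as $\delta\to0$, with a bound uniform in $t$ and $\delta$.

For $r^2_t$, the hypothesis $\nabla U\in BV_{\rm loc}(\mathbb R^n\setminus S)$ gives the translation estimate

$$
\int_K|\nabla U(x-\xi)-\nabla U(x)|\,dz\le C|\xi|\qquad\text{for small }\xi .
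$$

Since $f$ is bounded, it follows that $\|r_t^2\|_{L^1(K)}\le C\lambda$, with $C$ independent of $t$, $\lambda$ and small $\delta$.

Finally, $g_t\to f_t$ in $L^2$ for each $t$, and $g_t$ is uniformly bounded in $L^2\cap L^\infty$. Letting $\delta\to0$ in (9) shows that the two sides of (8) differ by at most $C'\lambda$, with $C'$ independent of $\lambda$. Letting $\lambda\to0$ proves (8). ∎

## 5. Proof of the theorem

Fix $T>0$.

**Step 1: the classical solution, and statement (ii).** By (4) and (H2), $0\le\bar\omega\le\kappa$. Hence $(\Phi_t)_\#(\bar\omega\,dz)$ has a probability density $\omega_t\le\kappa C_T$ for $t\le T$. In particular, $\omega_t$ is uniformly bounded in $L^2\cap L^\infty$.

For $\zeta\in C_b(\mathbb R^{2n})$, the function

$$
t\mapsto\langle\omega_t,\zeta\rangle=\int\zeta(\Phi_t(z))\,\bar\omega(z)\,dz
$$

is continuous by dominated convergence. By density and the uniform bounds, it is also continuous for every $\zeta\in L^1$ and every $\zeta\in L^2$.

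Let $\varphi\in C_c^\infty(\mathbb R^{2n})$. By (2), $L\varphi\in L^1$. For a.e. $z$,

$$
\varphi(\Phi_t(z))-\varphi(z)=\int_0^t(L\varphi)(\Phi_s(z))\,ds .
$$

Integrate this against $\bar\omega$. Fubini's theorem applies because $\langle\omega_s,|L\varphi|\rangle\le\kappa C_T\|L\varphi\|_1$, and it gives

$$
\langle\omega_t-\bar\omega,\varphi\rangle=\int_0^t\langle\omega_s,L\varphi\rangle\,ds .
$$

The integrand is continuous in $s$, which proves (ii). We have also shown that $\omega$ is a bounded solution with initial value $\bar\omega$.

**Step 2: weak convergence in $L^2$.** By (4), the curves $t\mapsto w_t^\varepsilon$ lie in a fixed closed ball of $L^2$. This ball is compact and metrizable in the weak topology. By Lemma 1, the functions $t\mapsto\langle w_t^\varepsilon,\varphi\rangle$ are equi-Lipschitz for each $\varphi\in C_c^\infty(X)$. Such $\varphi$ are dense in $L^2(\mathbb R^{2n})$, since $X$ is open with null complement.

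By the Arzelà–Ascoli theorem, every sequence $\varepsilon\to0$ has a subsequence along which $w_t^\varepsilon\rightharpoonup f_t$ in $L^2$, uniformly on $[0,T]$, with $f$ weakly continuous. By Lemma 1, $f$ satisfies (7).

The Husimi functions have the same limit, because for $\zeta\in L^2$,

$$
\sup_t|\langle h_t^\varepsilon-w_t^\varepsilon,\zeta\rangle|\le\sqrt\kappa\;\|\zeta*G_\varepsilon-\zeta\|_2\longrightarrow0 .
$$

Hence $0\le f_t\le\kappa$ by (4), and $f_0=\bar\omega$ by (H2). So $f$ is a bounded solution, and Lemma 2 gives $f=\omega$. The limit does not depend on the subsequence, and therefore

$$
\lim_{\varepsilon\to0}\ \sup_{0\le t\le T}\Big(|\langle w_t^\varepsilon-\omega_t,\zeta\rangle|+|\langle h_t^\varepsilon-\omega_t,\zeta\rangle|\Big)=0\qquad\text{for all }\zeta\in L^2. \tag{10}
$$

**Step 3: statement (i).** Let $\varepsilon_j\to0$ and $t_j\to t$ in $[0,T]$. By Step 1, $\omega_{t_j}dz\to\omega_t\,dz$ weakly. Together with (10), this shows that $h_{t_j}^{\varepsilon_j}dz\to\omega_t\,dz$ against compactly supported continuous functions.

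These measures and their limit all have mass one, so the convergence holds against all of $C_b$. Thus

$$
d_{\mathscr P}\big(h_{t_j}^{\varepsilon_j}dz,\ \omega_{t_j}dz\big)\to0 .
$$

Since $[0,T]$ is compact, this proves (i). ∎

The same argument also propagates strong convergence.

**Corollary.** *If in addition $w_0^\varepsilon\to\bar\omega$ in $L^2$, then $\sup_{0\le t\le T}\|w_t^\varepsilon-\omega_t\|_2\to0$.*

*Proof.* Let $\varepsilon_j\to0$ and $t_j\to t$. By (10) and Step 1, both $w_{t_j}^{\varepsilon_j}$ and $\omega_{t_j}$ converge weakly in $L^2$ to $\omega_t$. By (4) and Lemma 2, their norms converge to $\|\bar\omega\|_2=\|\omega_t\|_2$. So both converge strongly. ∎

## Appendix. Existence and uniqueness of the flow

This appendix shows that the flow named in the theorem is well defined without the growth condition in (1). It follows the argument of [DL], starting from Lemma 2.

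**Uniqueness.** Let $\Phi$ and $\Phi'$ be regular Lagrangian flows, and let $A$ be a set of finite positive measure. Step 1 of Section 5 applies to any bounded probability density, in particular to $\mathbf 1_A/|A|$. Lemma 2 then gives

$$
\int_A\zeta\circ\Phi_t\,dz=\int_A\zeta\circ\Phi'_t\,dz\qquad\text{for all }\zeta\in C_b .
$$

Hence $\Phi_t=\Phi_t'$ a.e. for each $t$. By continuity in $t$, almost all trajectories agree.

**Existence.** Let $U_\ell\ge0$ be a standard mollification of $U$ at scale $1/\ell$. By (2), each $U_\ell$ has bounded derivatives of all orders. So $b_\ell=(p,-\nabla U_\ell)$ has a global volume-preserving flow $\Phi^\ell$. Since $U\in W^{1,1}_{\rm loc}(\mathbb R^n)$ and $U$ is locally Lipschitz off $S$, we have $b_\ell\to b$ in $L^1_{\rm loc}(\mathbb R^{2n})$ and in $L^2_{\rm loc}(X)$.

For real $\zeta\in C_c^\infty(\mathbb R^{2n})$, the functions $f_t^\ell=\zeta\circ\Phi_t^\ell$ have the same $L^2$ and $L^\infty$ norms as $\zeta$, and

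$$
\frac d{dt}\langle f_t^\ell,\varphi\rangle=-\langle f_t^\ell,b_\ell\cdot\nabla\varphi\rangle\qquad\text{for }\varphi\in C_c^\infty(X).
$$

As in Step 2 of Section 5, these curves are relatively compact for weak $L^2$ convergence, uniformly on $[0,T]$. Their limit points are bounded solutions with $-L$ in place of $L$. Lemma 2 applies to them after the reflection $p\mapsto-p$. So the limit is unique and has norm $\|\zeta\|_2$ at all times. Consequently $\zeta\circ\Phi_t^\ell$ converges strongly in $L^2$ for each $t$.

Fix a compact set $K\subset X$. By conservation of $|p|^2/2+U_\ell(x)$, all the sets $\Phi_t^\ell(K)$ with $0\le t\le T$ lie in one closed ball $B$. Taking $\zeta$ equal to a coordinate function on $B$ shows that $\Phi_t^\ell$ converges in $L^2(K)$ to a map $\Phi_t$. Volume preservation gives $(\Phi_t)_\#(\mathbf 1_K\,dz)\le dz$ in the limit.

For any continuous vector field $c$ on $B$, it follows that

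$$
\|b_\ell\circ\Phi_t^\ell-b\circ\Phi_t\|_{L^1(K)}\le\|b_\ell-c\|_{L^1(B)}+\|c\circ\Phi_t^\ell-c\circ\Phi_t\|_{L^1(K)}+\|c-b\|_{L^1(B)} .
$$

Let $\ell\to\infty$ and then let $c\to b$ in $L^1(B)$. The left side tends to $0$ for each $t$, and it is bounded uniformly in $t$ and $\ell$. Therefore the maps

$$
\Phi_t^\ell(z)=z+\int_0^tb_\ell(\Phi_s^\ell(z))\,ds
$$

converge in $L^1(K;C([0,T];\mathbb R^{2n}))$. The limit is a version of $\Phi$ satisfying $\Phi_t(z)=z+\int_0^tb(\Phi_s(z))\,ds$ for a.e. $z\in K$ and all $t\le T$. Exhausting $X$ by compact sets and letting $T\to\infty$ gives a regular Lagrangian flow with $C_T=1$. ∎
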